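\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[top=1.3in, bottom=1.3in, left=1in, right=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\Delta}
\newcommand{\ex}{\mathrm{Ex}}
\newcommand{\pr}{\mathbb{P}}

\title{Orders of magnitude of the maximum degree\\ in minor-closed classes of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gim\'enez, Mitsche and Noy asked which orders of magnitude are possible for the maximum degree $\D_n$ of a random $n$-vertex graph from an arbitrary minor-closed class. We prove that in every such class there is a gap between bounded degree and degree $\log n/\log\log n$. Above $\log n$ there are no gaps: every product of rational powers of $n,\log n,\log\log n,\dots$ lying between $\log n$ and $n$ occurs. This determines exactly which orders $n^a(\log n)^b$ with rational $a,b$ are possible. We also find a class with $\D_n=n^{1/(e-1)+o(1)}$, and a class in which $\D_n$ has no order of magnitude.
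\end{abstract}

\section{Introduction}

Graphs in this paper are finite, simple and labelled. A class $\G$ is minor-closed if it contains all minors of its members, and $\ex(H)$ is the class of graphs with no $H$ minor. We always assume that $\G$ contains arbitrarily large graphs, but not all graphs. Write $\G_n$ for the members of $\G$ on $\{1,\dots,n\}$, and $\D_n$ for the maximum degree of a uniformly chosen element of $\G_n$. An event holds with high probability (w.h.p.) if its probability tends to $1$. We say that $\D_n$ \emph{has order} $f(n)$ if, for some positive constants $c_1,c_2$,
$$
 c_1f(n)\le \D_n\le c_2f(n)\qquad\hbox{w.h.p.}
$$
Logarithms are natural, and $\log^{(k)}$ is the $k$-fold iterated logarithm.

The order is $\log n/\log\log n$ for trees~\cite{moon}, and it is $\log n$ for planar graphs~\cite{MR,DGNPS} and for series-parallel and outerplanar graphs~\cite{DGN}. Gim\'enez, Mitsche and Noy~\cite{GMN} studied classes whose excluded minors are 2-connected. They proved that $\D_n\ge c\log n/\log\log n$ w.h.p.\ in all of them, and found the orders $\log n/\log^{(3)}n$ in $\ex(C_5)$ and $\log n/\log^{(4)}n$ in $\ex(C_7)$. They also noted that with other excluded minors $\D_n$ can be constant or, by a theorem of Kurauskas and McDiarmid~\cite{KM}, linear. Problem~5 in their final section asks for the possible orders in arbitrary minor-closed classes.

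In this generality, Bernardi, Noy and Welsh~\cite{BNW} classified the growth rates of $|\G_n|$, and Bousquet-M\'elou and Weller~\cite{BW} analysed the components of random graphs in a range of examples. We know of no earlier restriction on $\D_n$ that is valid in every class. The argument of~\cite{GMN} does not apply, because a random graph may have few pendant vertices, and attaching anything to it may create an excluded minor.

Our lower bounds use double counting, as do those of~\cite{MR,GMN}. Suppose that each of certain \emph{bad} graphs in $\G_n$ can be modified in at least $C(n)$ ways, always giving a graph in $\G_n$. Suppose also that a graph in $\G_n$ comes from at most $R(n)$ pairs formed by a bad graph and a modification. Then the proportion of bad graphs is at most $R(n)/C(n)$. Our modifications first take a minor, and then put the lost vertices in a place where they cannot create an excluded minor.

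We now list our results. A \emph{monomial} is a function
$$
 f(n)=n^{a_0}(\log n)^{a_1}\cdots(\log^{(r)}n)^{a_r},\qquad a_0,\dots,a_r\in\mathbb{Q}.
$$
A \emph{fan} is a path together with a vertex adjacent to all of it, and a \emph{caterpillar} is a tree whose non-leaves form a path. The constant $c>0$ depends on the class.

\begin{itemize}
\item In every minor-closed class,
$$
 \lim_{K\to\infty}\ \limsup_{n\to\infty}\ \pr\left(K\le\D_n\le c\,{\log n\over\log\log n}\right)=0 .
$$
If the class contains all caterpillars or all fans, then $\D_n>c\log n/\log\log n$ w.h.p. If it excludes a path, the gap extends up to $c\log n$.

\item Every monomial between $\log n$ and $n$ is the order of $\D_n$ in some minor-closed class that excludes a path. Together with the constant order, these are exactly the monomials that occur in classes excluding a path.

\item For rational $a$ and $b$, the order $n^a(\log n)^b$ occurs in some minor-closed class if and only if
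$$
 a=b=0,\qquad\hbox{or}\quad a=0,\ b\ge1,\qquad\hbox{or}\quad 0<a<1,\qquad\hbox{or}\quad a=1,\ b\le0 .
$$

\item There is a minor-closed class in which $\D_n=n^{1/(e-1)+o(1)}$ w.h.p.

\item There is a minor-closed class in which $\D_n\le3$ with limiting probability $1/(1+e^{19/6})$, and $\D_n$ is of order $\sqrt n$ otherwise.
\end{itemize}

\noindent
Thus we decide the problem for all monomials except those strictly between $\log n/\log\log n$ and $\log n$. That window contains the iterated-logarithm orders of~\cite{GMN}, and we do not determine what else it contains.

Section~\ref{sec:enlarge} describes ways of enlarging a graph without leaving its class. The gap theorem is proved in Section~\ref{sec:lower}. The classes with a prescribed order are constructed in Section~\ref{sec:construct}, and the last two examples in Section~\ref{sec:examples}. We end with some open problems.

\section{Enlarging a graph inside its class}\label{sec:enlarge}

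Fix a minor-closed class $\G$. Here and in the next section, `bounded' means bounded in terms of $\G$ and of the fixed parameters. A \emph{junction} is a vertex of degree at least three. A \emph{thread} of $G$ is a component of the graph obtained by deleting all junctions, so it is a path or a cycle. For a vertex set $W$, we write $N(W)$ for the set of its neighbours outside $W$. We use five known results.

\begin{itemize}
\item[(F1)] $\G$ has finitely many excluded minors~\cite{RS}. We fix $h$ with $h\ge|V(H)|+2|E(H)|+3$ for each of them.
\item[(F2)] There is an integer $\mu$ such that every $G\in\G$ has at most $\mu|V(G)|$ edges~\cite{mader}.
\item[(F3)] There is $C_0\ge1$ such that $|\G_m|\le C_0^m\,m!$ for all $m$~\cite{NSTW}.
\item[(F4)] For fixed $\ell$ and $\eta>0$, and large $m$, at most $\eta^m m!$ graphs on $\{1,\dots,m\}$ have no path on $\ell$ vertices~\cite{BNW}.
\item[(F5)] If $\G$ excludes a caterpillar and a fan, there is $d$ such that every path in a graph of $\G$ contains at most $d$ junctions~\cite{BNW}.
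\end{itemize}

The next two lemmas are of a standard kind.

\begin{lem}\label{lem:stretch}
If a thread of $G\in\G$ has at least $h$ vertices, then subdividing one of its edges gives a graph in $\G$.
\end{lem}

\begin{proof}
Let $T$ be the lengthened thread. Contracting any edge of $T$ gives a copy of $G$. Suppose that the new graph contains a model of an excluded minor $H$. If a vertex of $T$ is in no branch set, or two adjacent vertices of $T$ are in the same branch set, then $H$ is a minor of $G$. Otherwise each vertex with two neighbours in $T$ is a branch set by itself. There are at least $h-1>|V(H)|$ such vertices, a contradiction.
\end{proof}

\begin{lem}\label{lem:copy}
Let $G\in\G$ and $S\subseteq V(G)$, and let $Q_1,\dots,Q_t$ be components of $G-S$, where $t\ge h+|S|$. Obtain $G'$ by adding a new connected graph $Q$ and some edges between $Q$ and $S$. Suppose that, for each $i$, the graph $G'[Q\cup S]$ embeds as a subgraph of $G[Q_i\cup S]$ with $S$ fixed pointwise. Then $G'\in\G$.
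\end{lem}

\begin{proof}
Suppose that $G'$ contains a model of an excluded minor $H$, and take one with as few vertices as possible. Choose a spanning tree of each branch set, and one edge of $G'$ for each edge of $H$. Deleting $S$ breaks the trees into pieces. By minimality each piece is a whole branch set, or contains an end of a chosen edge, or is joined within its tree to at least two vertices of $S$. Since the trees are disjoint, at most $|S|$ pieces are of the last kind. So there are at most $|V(H)|+2|E(H)|+|S|<t$ pieces, and the model misses some $Q_i$. Moving the part of the model in $Q$ into $Q_i$ gives an $H$ minor in $G$, a contradiction.
\end{proof}

Following~\cite{BNW}, we use depth-first search (DFS) trees. Their defining property is that every edge of the graph joins a vertex to one of its ancestors. We write $D_u$ for the set formed by $u$ and its descendants. A \emph{root path} is a path of the tree that starts at the root.

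\begin{lem}\label{lem:dfs}
Let $G\in\G$ have at most $d$ junctions on each path. In each component that has a junction, fix a DFS tree rooted at a junction.
\begin{enumerate}
\item Let $w$ be a junction, and $S_w$ the set of junctions on the root path ending at $w$. For each child $u$ of $w$, the set $D_u$ is a component of $G-S_w$.
\item Let $X$ be a set of vertices of one of these trees. If no vertex has $t$ children $u$ with $D_u\cap X\ne\emptyset$, then $X$ is covered by at most $t^d$ root paths.
\item There is $K_0=K_0(\G,d)\ge h+4$ such that any number of leaves can be attached to a vertex of degree at least $K_0$ without leaving $\G$.
\end{enumerate}
\end{lem}

\begin{proof}
A proper ancestor of $w$ with a neighbour in $D_u$ is the root or has degree at least three. This gives the first claim. A vertex with two children is a junction, so the union of the root paths ending in $X$ branches at most $d$ times along each path. This gives the second claim.

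For the third, put $t=h+d$ and let $v$ have degree greater than $(d+3)(t^d+1)$. A root path contains at most $d+3$ neighbours of $v$: at most $d$ junctions, the last vertex, and two vertices next to $v$ on the path. Hence more than $(d+3)t^d$ neighbours of $v$ are descendants of $v$. By the second claim, some $w\in D_v$ has $t$ children $u$ such that $D_u$ contains a neighbour of $v$. We have $v\in S_w$ and $|S_w|\le d$, so Lemma~\ref{lem:copy} allows us to attach leaves to $v$ one at a time.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We begin with graphs that have no long path. If their degrees are small they have many components, and we gain by merging some of these. The reduction of a component to a bounded core is the usual one for graphs of bounded tree-depth; see~\cite{NO}.

\begin{lem}\label{lem:short}
For every $\ell$ there are $K$ and $c>0$ such that the graphs with no path on $\ell$ vertices and with maximum degree between $K$ and $c\log n$ form a proportion $o(1)$ of $\G_n$.
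\end{lem}

\begin{proof}
Let $K=K_0(\G,\ell)$ and $t=h+\ell$. Let $G$ be a graph as in the statement, and $v$ a vertex of degree at least $K$. Fix a DFS tree in each component. Define the \emph{type} of a vertex $u$ from the leaves upwards. It records the depth of $u$, the depths of the ancestors adjacent to $u$, and the number of children of $u$ of each type, truncated at $t$. There are boundedly many types.

At each vertex mark $t$ children of each type, or all of them if there are fewer. The \emph{core} of $u$ consists of $u$ and the cores of its marked children. It has at most $B$ vertices, for a bounded $B$. The type of $u$ determines the core up to isomorphism, together with its edges to the ancestors of $u$. The type and core of a component are those of its root. The \emph{twigs} of a component are the connected pieces left when its core is deleted. There are at most $Bc\log n$ of them.

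In any graph of $\G$, a component can be replaced by another one of the same type without leaving $\G$. Indeed, first delete everything in it except the core. Then, as long as some vertex $w$ is present but one of its intended children $u$ is missing, add the core of $u$. This is allowed by Lemma~\ref{lem:copy}, with $S$ the root path ending at $w$, since $w$ already has $t$ children of the type of $u$ together with their cores.

Let $Q$ and $Q'$ be components of the same type, neither containing $v$. To \emph{merge} $Q'$ into $Q$, identify their cores by a type-preserving isomorphism, transfer the twigs of $Q'$ to the corresponding vertices of $Q$, and turn the core vertices of $Q'$ into leaves at $v$. The type of $Q$ does not change. By the previous paragraph and Lemma~\ref{lem:dfs}, the result is in $\G_n$.

Each component of $G$ has $n^{o(1)}$ vertices, so there are $n^{1-o(1)}$ components of one type. Choose a list of six of them, avoiding $v$, and perform three merges. This gives $C(n)=n^{6-o(1)}$.

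To undo the construction we specify $v$ and the three merged components, in at most $n^4$ ways. Their cores and the corresponding leaves at $v$ can then be listed in $n^{o(1)}$ ways. Finally we say which twigs were transferred, in at most $2^{6Bc\log n}$ ways. With $c=1/(12B)$ we get $R(n)\le n^{9/2+o(1)}=o(C(n))$.
\end{proof}

In larger classes we create vertices of high degree by contraction. For this we need small connected sets with many neighbours. The next lemma is a variant, for sparse graphs, of the results of~\cite{KW,DJS} on spanning trees with many leaves.

\begin{lem}\label{lem:leaves}
Let $J\in\G$ be connected, and suppose that no spanning tree of $J$ has more than $L$ leaves. Then the degrees of the junctions of $J$ add up to at most $\beta L$, where $\beta=3+60\mu$.
\end{lem}

\begin{proof}
We may assume that $J$ has a junction. Take a spanning tree with as many leaves as possible. The tree-degrees that are at least three add up to less than $3L$. Let $X$ be the set of vertices within tree-distance two of a vertex whose tree-degree is not two. Then $|X|\le10L$.

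Suppose that $xy$ is a non-tree edge with $x\notin X$, and let $x,x_1,x_2,\dots$ be the tree path from $x$ to $y$. If $y=x_2$, replace $xx_1$ by $xy$. Otherwise replace $x_1x_2$ by $xy$. In both cases the number of leaves increases, which is impossible. So all non-tree edges lie inside $X$, and by (F2) there are at most $10\mu L$ of them. Putting back a non-tree edge increases the sum of the degrees of the junctions by at most six.
\end{proof}

\begin{lem}\label{lem:few}
There is a constant $A=A(\G)$ with the following property. Let $L=L(n)\to\infty$ with $L=o(\log n)$. For large $n$, there are at most $(1.2)^n\,n!$ graphs in $\G_n$ in which every connected set $W$ with $|W|\le AL$ has $|N(W)|\le L$.
\end{lem}

\begin{proof}
Let $G$ be such a graph, where $A\ge5$ will be chosen later. Let $W$ be connected with $|W|\le(A-1)L$, and let $J$ be formed by the edges meeting $W$. Then $J$ has at most $AL$ vertices. If $J$ has a junction, the non-leaves of any spanning tree of $J$ form a connected set adjacent to all the leaves, so there are at most $L$ leaves. By Lemma~\ref{lem:leaves}, the junctions of $G$ in $W$ have total degree at most $\beta L$.

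Put $a=\lceil AL/4\rceil$, and call a component \emph{large} if it has more than $a$ vertices. A tree with at least $a$ edges is an edge-disjoint union of subtrees with between $a$ and $3a$ edges each. (Repeatedly cut off a lowest subtree with between $a$ and $2a$ edges, and add the remainder to the last one.) Hence the large components are covered by at most $n/a$ sets $W$ as above, and their junctions have total degree at most $4\beta n/A$. There are $o(n)$ large components.

In the large components keep the junctions, their neighbours, the vertices of degree one, and three vertices of each component that is a cycle. Suppress all other vertices. This shows that the union of the large components is a subdivision of a graph of $\G$ with $b\le\delta n$ vertices, where $\delta=12\beta/A$. Put $k=\lceil\mu\delta n\rceil$. By (F2) and (F3), the number of such subdivisions on a given set of $m\le n$ vertices is at most
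$$
 \sum_{b\le\delta n}\binom mb C_0^b\,b!\,(m-b)!\binom{n+k}{k}\le(1.1)^n\,m!,
$$
provided that $A$ is large enough.

By (F3), the number of possibilities for the other components, on the remaining $n-m$ vertices, is at most
$$
 (n-m)!\,[x^{n-m}]\exp\Big(\sum_{j=1}^aC_0^jx^j\Big)\le(n-m)!\,\exp(aC_0^a)=(n-m)!\,e^{o(n)},
$$
because $a=o(\log n)$. Multiplying by $\binom nm$ and summing over $m$ finishes the proof.
\end{proof}

\begin{thm}\label{thm:gap}
The following claims hold for every minor-closed class $\G$, where $c>0$ depends on $\G$.
\begin{enumerate}
\item If $\G$ contains all caterpillars or all fans, then
$$
 \D_n>c\,{\log n\over\log\log n}\qquad\hbox{w.h.p.}
$$
\item If $\G$ excludes a caterpillar and a fan, then for every large enough $K$,
$$
 \limsup_{n\to\infty}\ \pr\left(K\le\D_n\le c\,{\log n\over\log\log n}\right)=O(2^{-K}).
$$
\item If $\G$ excludes a path, then there is $K$ such that $\pr(K\le\D_n\le c\log n)\to0$.
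\end{enumerate}
\end{thm}

\begin{proof}
Put $L=\lfloor c\log n/\log\log n\rfloor$ with $c\le1$, so that $L^L\le n^c$. We assume throughout that $n$ is large.

\medskip
\textbf{1.} We first check that $|\G_n|\ge(1.5)^n\,n!$. If $\G$ contains all fans, choose an apex, a path through the other vertices, and any set of edges at the apex. There are $2^{n-1}n!$ choices, and each graph is obtained at most $2n$ times. If $\G$ contains all caterpillars, order the vertices and cut the order into blocks of size one or two. Join the first vertices of the blocks in a path, and make each second vertex a leaf at the first. There are $\Omega((1.6)^n\,n!)$ choices, and each graph is obtained at most $n^2$ times.

Let $G\in\G_n$ have maximum degree at most $L$. With $A$ as in Lemma~\ref{lem:few}, a \emph{cluster} is a connected set $W$ with $|W|\le AL$ and $L<|N(W)|\le2L$. A connected set with at most $AL$ vertices and more than $L$ neighbours contains a cluster, as one sees by growing it one vertex at a time. Take a maximal family of clusters that are pairwise disjoint and non-adjacent.

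Suppose that the family has fewer than $\sqrt n$ members. Delete all edges that meet $W\cup N(W)$ for some member $W$. By maximality, the resulting graph satisfies the condition of Lemma~\ref{lem:few}. Only $n^{1/2+o(1)}$ edges were deleted, so they can be restored in $e^{o(n)}$ ways. These graphs $G$ are therefore an exponentially small proportion of $\G_n$. By (F4), so are the graphs with no path on $h$ vertices.

In each remaining graph fix a path $P$ on $h$ vertices. At most $h(L+1)$ members $W$ of the family have $W\cup N(W)$ meeting $P$. Choose $j=\lceil\log n\rceil$ of the others, which can be done in $C(n)\ge n^{j/2-o(j)}$ ways. Delete the edges that meet $P$ but are not in $P$. Contract each chosen cluster onto its smallest vertex, and insert the other vertices of these clusters, in increasing order, into the first edge of $P$. By Lemma~\ref{lem:stretch} the new graph is in $\G_n$. Its vertices of degree greater than $L$ are exactly the $j$ contracted ones.

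To undo the construction, specify the vertices of $P$ and their old neighbourhoods, in $n^{O(L)}=n^{o(j)}$ ways. This reveals the inserted vertices. We then know the union of the chosen clusters and their neighbourhoods, a set of size $M\le(A+2)jL\le\log^2n$. It remains to give the graph that $G$ induces on this set. By (F3) there are at most
$$
 (C_0M)^M\le\exp(3M\log\log n)\le n^{3(A+2)cj}
$$
possibilities. Taking $c=1/(12(A+2))$ gives $R(n)/C(n)\le n^{-j/4+o(j)}$.

\medskip
\textbf{2.} Let $d$ be given by (F5), and put $t=h+d$. Fix DFS trees as in Lemma~\ref{lem:dfs}, and call a vertex a \emph{hub} if its degree is at least $K_0=K_0(\G,d)$. A thread is \emph{long} if it has at least $2h$ vertices. Every path has fewer than $\ell=d+2h(d+1)$ vertices outside long threads.

By Lemma~\ref{lem:dfs}, a component of maximum degree $\D$ has at most $(d+1)(\D+1)^d$ junctions, and the same bound holds for its threads. For a component with no hub this is at most $B=(d+1)K_0^d$. We put
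$$
 \epsilon={1\over2(B+1)},\qquad q=\lceil10/\epsilon\rceil,\qquad m=\lfloor n^{\epsilon/2}\rfloor,
$$
and take $c$ small in terms of $\epsilon$ and $\mu$.

Let $K\ge K_0$ be large, and call $G\in\G_n$ bad if its maximum degree lies between $K$ and $L$. By Lemma~\ref{lem:short} we may disregard the bad graphs with no long thread. We divide the others into five cases, assuming in each that the earlier ones do not apply. The first four contribute a proportion $o(1)$.

\smallskip
\textit{Case 1: $G$ has at least $n^\epsilon$ hubs.}
Choose a hub $v$, and $s=2L$ vertices of degree at most $4\mu$ that are at distance at least three from $v$ and from each other. At least $n/2$ vertices have degree at most $4\mu$, and balls of radius two have $n^{o(1)}$ vertices. Hence $C(n)\ge n^\epsilon(n/4)^s/s!$. Remove each chosen vertex $u$ by contracting it into a neighbour $w$, or by deleting it if it is isolated, and put it back as a leaf at $v$. The result is a minor of $G$ with $s$ leaves added at $v$, so it lies in $\G_n$ by Lemma~\ref{lem:dfs}.

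Now $v$ is the only vertex of degree greater than $L+4\mu$. The moved vertices can be selected among its neighbours in at most $2^{3L}$ ways. For each of them we specify $w$, the at most $4\mu$ neighbours of $w$ that were adjacent to $u$, and which of these were also adjacent to $w$. Thus $R(n)\le n^sL^{O(L)}$, and $R(n)/C(n)\le n^{O(c)-\epsilon}\to0$.

\smallskip
\textit{Case 2: every thread has fewer than $n^\epsilon$ vertices.}
The components with a hub contain at most $n^{2\epsilon+o(1)}$ vertices in total, so there are $\Omega(n^{1-\epsilon})$ components with no hub. Each of these is determined up to isomorphism by a bounded amount of data and the sizes of its threads. They therefore fall into $O(n^{\epsilon B})$ isomorphism classes, for which we fix representatives with ordered vertices.

Fix a long thread, and choose a list of six hub-free components that do not contain it. Delete them, and insert their vertices into an edge of the thread, in the order given by the representatives. The result is in $\G_n$ by Lemma~\ref{lem:stretch}, and $C(n)=\Omega(n^{6-6\epsilon})$. To undo this, specify the inserted segment with its direction, and the six isomorphism classes. Thus $R(n)=O(n^{2+6\epsilon B})$, and $R(n)/C(n)=O(1/n)$.

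\smallskip
From now on $G$ has a thread $T$ with at least $n^\epsilon$ vertices. In the next two cases we add new pieces to $G$. We pay for their vertices by removing a segment of the same size from the interior of $T$ and closing the gap with an edge. This is a contraction, so it keeps us in $\G$. The labels of the segment are assigned in order to the new vertices.

\smallskip
\textit{Case 3: some vertex $w$ has $t$ children $u$ such that $D_u$ meets a long thread.}
Then $w$ is a junction. Each of these sets $D_u$ is a component of $G-S_w$, so it contains a long thread, and hence a path on $h$ vertices starting at $u$. By Lemmas~\ref{lem:copy} and~\ref{lem:stretch}, we may attach to $w$ any number of pendant paths with at least $h$ vertices each.

Attach $q$ such paths, with sizes chosen freely in $\{m+1,\dots,2m\}$. Then $C(n)=m^q\ge n^{5-o(1)}$. To undo this, specify $w$, the first vertices of the new paths among its neighbours, and the two ends of the gap in $T$. Thus $R(n)\le n^{3+o(1)}$.

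\smallskip
\textit{Case 4: at least $h$ components contain both a hub and a long thread.}
Call such components \emph{special}. In a special component, take a shortest path from a hub $v$ to a long thread and continue it along the whole thread. This path contains at most three neighbours of $v$. The component therefore contains a \emph{broom} made of a centre, $h+1$ leaves at the centre, and a pendant path on $h$ vertices. By Lemma~\ref{lem:copy} with $S=\emptyset$, we may add such brooms as new components. By Lemmas~\ref{lem:copy} and~\ref{lem:stretch}, we may then give them more leaves and longer paths.

Add $q$ brooms with $L+1$ leaves each, and with path sizes chosen freely in $\{m+1,\dots,2m\}$. Then $C(n)=m^q$. Their centres are the only vertices of degree greater than $L$. To undo the construction, specify the gap in $T$, the order of the brooms, and the order of the leaves of each broom. Thus $R(n)=O(n^{2+2cq})$. For $c\le\epsilon/8$ we get $R(n)/C(n)\le n^{2-q\epsilon/4+o(1)}\to0$.

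\smallskip
\textit{Case 5: none of the above.}
There are fewer than $h$ special components. By Lemma~\ref{lem:dfs} and the failure of Case~3, the long threads of each are covered by $t^d$ root paths. So the special components contain a bounded number of long threads.

Let $Z$ be the set of vertices that lie in a component with a hub but not in a long thread. Then $G[Z]$ has no path on $\ell$ vertices. A vertex of maximum degree has boundedly many neighbours outside $Z$, so $|Z|\ge K-O(1)$.

In each special component select a hub $v$, some $K_0$ of its neighbours, and a path from $v$ to each long thread. Also select every junction adjacent to a long thread, and three neighbours of each such junction. Let $X$ be the set of selected vertices in $Z$, including those on the selected paths. Its size is bounded, say by $B'$. Put
$$
 Y=Z\setminus X,\qquad y=|Y|\ge K-O(1),\qquad G^\circ=G-Y .
$$
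Every edge of $G$ that meets $Y$ lies in $G[X\cup Y]$.

We claim that $G^\circ$ determines $X$ up to boundedly many choices. What remains of a special component is connected and still has a hub, and no other component of $G^\circ$ has a hub. The junctions of $G^\circ$ in these components belong to $X$, so their number and their degrees are bounded. Every vertex of $X$ is within distance $\ell$ of one of them. Hence $X$ lies in a bounded set that depends only on $G^\circ$, as claimed.

Fix a thread of $G^\circ$ with as many vertices as possible, and let $k$ be its number of edges. It has at least $n^\epsilon$ vertices. Insert $Y$, in any order, into any of its edges. This gives $k\cdot y!$ constructions, all in $\G_n$.

In the new graph the lengthened thread is the unique largest one. Given $y$, we therefore know $k$, and there are at most $k+y$ choices for the inserted segment. This recovers $G^\circ$. There are then $O(1)$ choices for $X$, and at most $p_{y+B'}$ choices for $G[X\cup Y]$, where $p_j$ counts the graphs on $\{1,\dots,j\}$ with no path on $\ell$ vertices. Give each construction weight $1/k$. Double counting shows that the graphs in Case~5 with a given value of $y$ form a proportion
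$$
 O\left({(1+y)\,p_{y+B'}\over y!}\right)=O(2^{-y})
$$
of $\G_n$, where we used (F4). The implied constants do not depend on $n$ or $K$. Summing over $y\ge K-O(1)$ proves the claim.

\medskip
\textbf{3.} This follows at once from Lemma~\ref{lem:short}.
\end{proof}

\section{Classes with a prescribed maximum degree}\label{sec:construct}

Our classes consist of forests with one extra vertex, whose possible neighbours are restricted. This refines the apex construction used in~\cite{BNW}. We record the neighbours of the extra vertex by colouring them red.

A non-empty family $\E$ of rooted trees, in which some vertices may be red, is \emph{closed} if it is closed under isomorphism and under the following operations:
\begin{itemize}
\item[(i)] passing to the subtree formed by a vertex and its descendants, or deleting that subtree if the vertex is not the root;
\item[(ii)] contracting an edge, the new vertex being red if either end was red;
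\item[(iii)] removing the colour from a red vertex, or making the parent of a red vertex red.
\end{itemize}
A closed family is \emph{admissible} if it is also closed under
\begin{itemize}
\item[(iv)] passing to the subtree at a child of a red vertex and making its root red.
\end{itemize}

Given an admissible family $\E$, let $\U$ be the family of coloured trees obtained by forgetting the roots. If $F$ is a forest with components in $\U$, let $F+z$ be obtained by adding a vertex $z$ adjacent to exactly the red vertices, and then forgetting the colours. Let $\G(\E)$ consist of all graphs $F+z$, and of all such forests $F$ with no red vertex.

\begin{lem}\label{lem:closed}
The class $\G(\E)$ is minor-closed.
\end{lem}

\begin{proof}
Deleting or contracting an edge of $F$ is covered by (i) and (ii), and deleting an edge at $z$ by (iii). Contracting an edge $zu$ removes $u$ from $F$ and makes its neighbours red. The part containing the parent of $u$ is covered by (iii) and (i), and the subtrees at the children of $u$ by (iv). Deleting an isolated vertex clearly keeps us in the class.
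\end{proof}

For a family of coloured trees with exponential generating function $U(x)$, we write $U^\bullet(x)=xU'(x)$ for the series that counts its members with a marked vertex. We write $U^\circ(x)$ for the series that counts them with a marked red vertex.

Let $U(x)=\sum_m\lambda_m$ be the series of $\U$, where $\lambda_m=u_mx^m/m!$. The \emph{Boltzmann forest} with parameter $x$~\cite{DFLS} has, independently for each $m$, a Poisson number with mean $\lambda_m$ of uniformly random components of size $m$. Its labels are assigned at random. Each forest on $\{1,\dots,m\}$ with components in $\U$ is obtained with probability $e^{-U(x)}x^m/m!$.

\begin{lem}\label{lem:transfer}
Let $\E$ be admissible, and let $x=x_n$ satisfy $U^\bullet(x)=n-1$. Suppose that for some $\Lambda\ge2$ with $\Lambda=(\log n)^{O(1)}$,
$$
 1/2\le x\le\Lambda,\qquad U(xe^{1/\Lambda})\le\Lambda n .
$$
Let $F$ be the Boltzmann forest with parameter $x$. For large $n$ the following hold.
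\begin{enumerate}
\item The proportion of graphs in $\G(\E)_n$ with a given isomorphism-invariant property is at most $2n^2(p+p')$. Here $p$ is the probability that $F+z$ has $n$ vertices and has the property, and $p'$ is the probability that $F$ has $n$ vertices, none of them red, and has the property.
\item With probability $1-n^{-\omega(1)}$, every component of $F$ has at most $\Lambda\log^2n$ vertices.
\item Suppose that $U^\circ(x)\ge n^{2/3}$, or that $U^\circ(x)/\log n\to\infty$ and no tree of $\U$ has two red vertices. Then, with probability $1-n^{-\omega(1)}$, the number of red vertices of $F$ lies between $U^\circ(x)/2$ and $2U^\circ(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\sum_m\lambda_me^{m/\Lambda}\le\Lambda n$, which gives the second claim. It also shows that $\sum_m m^3\lambda_m\le n^{1+o(1)}$, and that sizes above $\Lambda\log^2n$ contribute $o(1)$ to $\sum_m m\lambda_m=n-1$. Since $\lambda_1\le2x$, there is $m$ with $2\le m\le\Lambda\log^2n$ and $\lambda_m=n^{1-o(1)}$. Every tree of $\U$ with $m$ vertices has a leaf whose deletion leaves a tree of $\U$. Hence $u_m\le2m^2u_{m-1}$, and $\lambda_{m-1}=n^{1-o(1)}$ as well.

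Let $\varphi(\theta)=\exp\sum_j\lambda_j(e^{ij\theta}-1)$ be the characteristic function of the number $|F|$ of vertices. From
$$
 1-\cos\theta\le2(1-\cos m\theta)+2(1-\cos(m-1)\theta)
$$
we obtain $|\varphi(\theta)|\le\exp(-n^{1-o(1)}\theta^2)$ for $|\theta|\le\pi$. For $|\theta|\le n^{-2/5}$ we have
$$
 \varphi(\theta)e^{-i(n-1)\theta}=\exp(-\sigma^2\theta^2/2+o(1)),\qquad \sigma^2=\sum_jj^2\lambda_j=n^{1+o(1)} .
$$
Fourier inversion gives $\pr(|F|=n-1)\sim(2\pi\sigma^2)^{-1/2}$, which exceeds $1/n$.

Put $\kappa=(n-1)!\,x^{-(n-1)}e^{U(x)}$. Taking $z$ to be the vertex $n$ shows that $|\G(\E)_n|\ge\kappa\,\pr(|F|=n-1)\ge\kappa/n$. At most $n\kappa p+(n/x)\kappa p'$ graphs in $\G(\E)_n$ have the property. This proves the first claim.

Let $\xi$ be the number of red vertices, whose mean is $U^\circ(x)$. If no tree has two red vertices then $\xi$ is Poisson, and the third claim follows from the usual tail bounds. In general, for $\theta=\pm n^{-1/2}$,
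$$
 \log\mathbb{E}\,e^{\theta\xi}\le\theta U^\circ(x)+\theta^2\sum_jj^2\lambda_je^{|\theta|j}=\theta U^\circ(x)+O(\Lambda^3).
$$
When $U^\circ(x)\ge n^{2/3}$, the claim follows from Markov's inequality.
\end{proof}

The idea of the next proof is to nest $r+1$ families of trees whose generating functions, at the relevant value of $x$, have orders $\log^{(r)}n,\dots,\log n$ and $n^{1-o(1)}$. One further family, which carries the red roots, can then be tuned to any required product of powers of these. We write $f\asymp g$ when $f/g$ is bounded away from $0$ and $\infty$.

\begin{thm}\label{thm:realize}
Let $f$ be a monomial with $\log n=O(f)$ and $f=O(n)$. There is a minor-closed class, excluding a path, in which $\D_n$ has order $f$.
\end{thm}

\begin{proof}
For $f=\log n$, let $\E$ consist of the uncoloured stars rooted at their centres. Then $U(x)=xe^x-x^2/2$, so that $x_n\sim\log n$ and $U(x_n)\asymp n/\log n$. Lemma~\ref{lem:transfer} applies with $\Lambda=\log^2n$. With probability $1-O(n^{-3})$, the Boltzmann forest has $O(n/\log n)$ components and none of them has more than $8\log n$ leaves. So $\D_n$ has order $\log n$.

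From now on $f/\log n\to\infty$. Write $f=n^{a_0}(\log n)^{a_1}\cdots(\log^{(r)}n)^{a_r}$ with $r\ge1$.

\medskip
\textbf{1. Parameters.} Define
$$
 e_l=\log^{(r-l)}n\quad(0\le l<r),\qquad e_r={n\over e_0e_1\cdots e_{r-1}} .
$$
Then $f=e_0^{b_0}\cdots e_r^{b_r}$ for certain rationals $b_l$, and such products are ordered lexicographically, starting from the exponent of $e_r$. Let $i$ be the largest index such that $f=O(e_i\cdots e_r)$. The function $g=f/(e_{i+1}\cdots e_r)$ tends to infinity and is $O(e_i)$. Hence
$$
 g=e_0^{b_0}\cdots e_i^{b_i},
$$
the last non-zero exponent here is positive, and $(b_i,\dots,b_0)$ is lexicographically at most $(1,0,\dots,0)$.

Choose integers $N_0,\dots,N_r\ge2$, divisible by the denominators of all the $b_l$, and increasing so fast that the integers
$$
 m_s=\sum_{l=s}^ib_lN_l\qquad(0\le s\le i)
$$
are non-negative. They are not all zero. Let $\sigma_l$ be a word with $N_l$ copies of each of the letters $0,\dots,l$, which begins and ends with $l$. Let $\tau$ be a word with $m_s$ copies of each letter $s\le i$, which ends with its largest letter.

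\medskip
\textbf{2. The class.} Suppose that closed families $\E_0\subseteq\dots\subseteq\E_{l-1}$ have been defined, and let $\sigma$ be a word with letters at most $l$. A \emph{$\sigma$-comb} is a rooted tree that can be built as follows. Take a path starting at the root, the \emph{spine}, and assign to its vertices, in order, the letters of a non-empty subsequence of $\sigma$. To each spine vertex with letter $s\ge1$, join the roots of any number of trees from $\E_{s-1}$, called \emph{legs}. Nothing is joined to a vertex with letter $0$. In a \emph{plain} comb no spine vertex is red, and in a \emph{coloured} comb any spine vertex may be red. We define:
\begin{itemize}
\item for $l<i$, $\E_l$ consists of the plain $\sigma_l$-combs;
\item $\E_i$ consists of the plain $\sigma_i$-combs, the plain $\tau$-combs, and the trees obtained from plain $\tau$-combs by making the root red;
\item for $l>i$, $\E_l$ consists of the coloured $\sigma_l$-combs.
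\end{itemize}

We check by induction that these families are nested and closed. Plain combs have no red vertices, since their legs come from families below $\E_i$. If the largest letter of $\sigma$ is $s\ge1$, every tree of $\E_{s-1}$ is a $\sigma$-comb with a one-vertex spine. This gives nestedness, and shows that all subtrees of legs are again $\sigma$-combs.

Cutting the spine replaces a subsequence of $\sigma$ by shorter ones. When a spine edge is contracted, we keep the larger of the two letters. When the root of a leg is contracted into the spine, the subtrees at its children become legs. If that root is red, the comb is a coloured one, so its parent may be red too. Operations inside a leg are covered by induction. The same remarks show that the plain and red-rooted $\tau$-combs together form a closed family. So all the $\E_l$ are closed.

The family $\E_r$ also satisfies (iv). If $i<r$, the root of any member may be made red. If $i=r$, a red vertex is the root of a $\tau$-comb, and the subtrees at its children are plain $\tau$-combs. By Lemma~\ref{lem:closed}, the class $\G(\E_r)$ is minor-closed. It excludes a path because the trees in $\E_r$ have bounded height.

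\medskip
\textbf{3. Generating functions.} Let $E_l(x)$ be the series of $\E_l$, which is entire. All estimates in this step are for $x\to\infty$. Put
$$
 w_0=x,\qquad w_s=xe^{E_{s-1}}\quad(s\ge1),\qquad W_\sigma=\prod_jw_{\sigma(j)},
$$
where $\sigma(j)$ is the $j$th letter of $\sigma$. Suppose that $\sigma$ ends with its largest letter $s$. We claim that the $\sigma$-combs, with no mark, with a marked vertex, and (for coloured combs) with a marked red vertex, have generating functions of orders
\begin{equation}\label{eq:combs}
 W_\sigma,\qquad W_\sigma(1+E_{s-1}^\bullet),\qquad W_\sigma(1+E_{s-1}^\circ),
\end{equation}
respectively. Here $E_{-1}=0$.

The upper bounds follow by summing over the boundedly many subsequences and spine colourings, since a marked vertex lies on the spine or in a leg. The lower bounds are clear if $s=0$. If $s\ge1$, consider only combs that use all of $\sigma$, and in which the last spine vertex has an unmarked leg of the greatest height occurring in $\E_{s-1}$. Such a comb determines its spine, as an initial part of the path from the root to any deepest vertex. So no comb is counted twice. The series of the legs of greatest height tends to infinity, so requiring one of them only costs a factor $1-o(1)$. Placing the mark on the root, or in a leg of the last spine vertex, proves~\eqref{eq:combs}.

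Write $V_l=w_0\cdots w_l$. Then $W_{\sigma_l}=V_l^{N_l}$ and $W_\tau=\prod_{l\le i}V_l^{b_lN_l}$. For $l<i$ we get $E_l\asymp V_l^{N_l}$, and therefore $V_{l+1}$ grows faster than every power of $V_l$. The lexicographic condition in Step~1 now gives $W_\tau=O(V_i^{N_i})$. Thus the $\tau$-combs do not change the orders of $E_i$ and $E_i^\bullet$. By induction from~\eqref{eq:combs},
\begin{equation}\label{eq:orders}
 E_l\asymp V_l^{N_l},\qquad E_l^\bullet\asymp E_0\cdots E_l\quad(0\le l\le r),\qquad
 E_r^\circ\asymp E_0^{b_0}\cdots E_i^{b_i}\,E_{i+1}\cdots E_r .
\end{equation}
In particular $\log E_l\asymp E_{l-1}$ for $1\le l\le r$.

The unrooted series $U,U^\bullet,U^\circ$ are at most $E_r,E_r^\bullet,E_r^\circ$, and they have the same orders. To see this, require in the lower bound for $\sigma_r$-combs that the first spine vertex also has a leg of greatest height. The spine is then the middle part of any longest path, so each unrooted tree is counted at most twice. This covers everything except $U^\circ$ when $i=r$. In that case the red vertex identifies the root, and $U^\circ=E_r^\circ$.

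\medskip
\textbf{4. The maximum degree.} Let $x$ solve $U^\bullet(x)=n-1$. By~\eqref{eq:orders} we have $n\asymp E_0\cdots E_r$. Taking logarithms repeatedly gives $E_l(x)\asymp e_l$ for all $l$. Therefore
$$
 U^\circ(x)\asymp f(n).
$$

We apply Lemma~\ref{lem:transfer} with $\Lambda=\log^2n$. We have $x\to\infty$ and $x=O(E_0)=O(\log n)$. The derivative of $\log E_l$ with respect to $\log x$ is $O(E_0\cdots E_{l-1})$. For $l\le r$ this is at most $(\log n)^{1+o(1)}$, as long as the earlier series have not doubled. By induction on $l$, no $E_l$ doubles between $x$ and $xe^{1/\Lambda}$. Hence $U(xe^{1/\Lambda})=O(n)$, as required.

If $i<r$ then $U^\circ(x)\ge n^{1-o(1)}$, and if $i=r$ then no tree has two red vertices. In both cases, with probability $1-n^{-\omega(1)}$, the vertex $z$ has degree between $U^\circ(x)/2$ and $2U^\circ(x)$. In particular $F$ has a red vertex.

It remains to bound the other degrees. In a tree of $\E_r$, all but at most one of the subtrees at the children of a vertex belong to $\E_{r-1}$. Deleting some of them leaves a tree of $\E_r$. So the expected number of vertices of degree at least $k+2$ in $F$ is at most
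$$
 E_r^\bullet(x)\,{E_{r-1}(x)^k\over k!}\le O(n)\left({O(\log n)\over k}\right)^k .
$$
For $k=\lceil f(n)\rceil$ this is $n^{-\omega(1)}$. The first part of Lemma~\ref{lem:transfer} now shows that $\D_n$ has order $f$ in $\G(\E_r)$.
\end{proof}

\begin{cor}\label{cor:list}
Let $f$ be a monomial, and consider the condition that $f=1$, or that $\log n=O(f)$ and $f=O(n)$.
\begin{enumerate}
\item $f$ is the order of $\D_n$ in some minor-closed class excluding a path if and only if the condition holds.
\item Suppose that $f=o(\log n/\log\log n)$ or $\log n=O(f)$, as is the case for every $f=n^a(\log n)^b$. Then $f$ is the order of $\D_n$ in some minor-closed class if and only if the condition holds.
\end{enumerate}
\end{cor}

\begin{proof}
The order $1$ occurs for graphs of maximum degree at most one, and the other orders are given by Theorem~\ref{thm:realize}. A monomial other than $1$ tends to $0$ or to $\infty$. Orders that tend to $0$ or grow faster than $n$ are impossible, and Theorem~\ref{thm:gap} excludes the remaining ones.
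\end{proof}

\section{Two further examples}\label{sec:examples}

Once long paths are allowed, the exponent of $\D_n$ need not be rational, or even algebraic.

\begin{thm}\label{thm:irrational}
There is a minor-closed class in which
$$
 \D_n=n^{1/(e-1)+o(1)}\qquad\hbox{w.h.p.}
$$
\end{thm}

\begin{proof}
A \emph{rooted broom} is a path starting at the root, with any number of leaves attached to its last vertex. Each one has a unique description in which the number of attached leaves is not one. Their generating function is therefore
$$
 b(x)={x(e^x-x)\over1-x}\sim{e-1\over1-x}\qquad(x\to1).
$$
Let $\E$ consist of two kinds of trees: an uncoloured root joined to the roots of any number of rooted brooms, and a red root joined to one end of each of any number of paths. No other vertex is red. Rooted brooms form a closed family, and so do paths rooted at an end. It follows as in the previous proof that $\E$ is admissible. We have
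$$
 E(x)=xe^{b(x)}+xe^{x/(1-x)},\qquad U^\circ(x)=xe^{x/(1-x)} .
$$

Each tree of $\U$ has at least one rooting in $\E$, so $U\le E\le U^\bullet\le E^\bullet$. Both $E$ and $E^\bullet$ are of the form $\exp((e-1+o(1))/(1-x))$. Hence the solution of $U^\bullet(x)=n-1$ satisfies
$$
 {1\over1-x}\sim{\log n\over e-1},\qquad U^\circ(x)=n^{1/(e-1)+o(1)} .
$$
With $\Lambda=\log^3n$ we have $U(xe^{1/\Lambda})\le E(xe^{1/\Lambda})\le2E(x)\le2n$, so Lemma~\ref{lem:transfer} applies. With probability $1-n^{-\omega(1)}$, the degree of $z$ is within a factor two of $U^\circ(x)$, and all other degrees are at most $\log^5n+1$. The first part of the lemma finishes the proof.
\end{proof}

The last example shows that the two sides of the gap in Theorem~\ref{thm:gap} can occur in the same class.

\begin{thm}\label{thm:mixture}
There are a minor-closed class and constants $c_1,c_2>0$ such that
$$
 \pr(\D_n\le3)\to{1\over1+e^{19/6}},\qquad
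 \pr\big(c_1\sqrt n\le\D_n\le c_2\sqrt n\big)\to{e^{19/6}\over1+e^{19/6}} .
$$
\end{thm}

\begin{proof}
Let $\mathcal{A}$ be the class of graphs in which each component is a path, or is obtained from a path by joining one end to two new vertices, which may be adjacent. Let $\mathcal{B}$ be the class of forests with at most one junction. Both classes are minor-closed, and so is their union.

We use two standard facts; see~\cite{FS}. For $\alpha>0$, the coefficient $[x^n]e^{\alpha/(1-x)}$ is asymptotic to a constant times $n^{-3/4}e^{2\sqrt{\alpha n}}$. Since the ratio of consecutive coefficients tends to $1$, multiplying the series by an entire function $\psi$ with $\psi(1)>0$ multiplies this estimate by $\psi(1)$.

Paths have generating function $P(x)=x+x^2/(2(1-x))$. The connected graphs of $\mathcal{A}$ are counted by
$$
 P(x)+{x^4\over6}+{x^5\over2(1-x)}+{x^3\over6}+{x^4\over2(1-x)}={3\over2(1-x)}+\pi_1(x),
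$$
where $\pi_1$ is a polynomial with $\pi_1(1)=-25/6$. The series of $\mathcal{A}$ is the exponential of this.

The forests of $\mathcal{B}$ with a junction of degree $j\ge3$ are counted by $xu^je^{P(x)}/j!$, where $u=x/(1-x)$. Summing this expression over all $j\ge0$ gives
$$
 xe^{u+P(x)}=x\exp\left({3\over2(1-x)}+\pi_2(x)\right),
$$
where $\pi_2$ is a polynomial with $\pi_2(1)=-1$. The terms with $j\le2$ and the forests with no junction are negligible, as they correspond to $\alpha=1/2$. Hence $|\mathcal{B}_n|/|\mathcal{A}_n|\to e^{19/6}$.

Take $x=1-\sqrt{3/(2n)}$, so that $u\asymp\sqrt n$. Then $x^{-n}\cdot xe^{u+P(x)}$ is within a polynomial factor of $|\mathcal{B}_n|/n!$. The terms with $j\notin[u/2,2u]$ make up a fraction $e^{-\Omega(\sqrt n)}$ of this value. So $\D_n$ has order $\sqrt n$ in $\mathcal{B}$. All degrees in $\mathcal{A}$ are at most three, so $\mathcal{A}_n\cap\mathcal{B}_n$ is negligible, and $\mathcal{A}\cup\mathcal{B}$ has the required property.
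\end{proof}

\section{Conclusion and open problems}

The following questions are not settled here.

\begin{enumerate}
\item Corollary~\ref{cor:list} leaves open the monomials strictly between $\log n/\log\log n$ and $\log n$. We conjecture that, in an arbitrary minor-closed class, an unbounded order that is $o(\log n)$ must be $\log n/\log^{(k)}n$ for some $k\ge2$.

\item Every class constructed in this paper excludes a tree. Our examples therefore have no bearing on the questions in~\cite{GMN} about 2-connected excluded minors.

\item For which real $\alpha$ is there a minor-closed class with $\D_n=n^{\alpha+o(1)}$ w.h.p.? By (F1) there are only countably many. They include all rationals in $[0,1]$, and also $1/(e-1)$.

\item In Theorem~\ref{thm:mixture}, the ratio $\log\D_n/\log n$ has a limit law with two atoms. Does $\log(1+\D_n)/\log n$ converge in distribution in every minor-closed class, and can the limit have a continuous part?
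\end{enumerate}

\end{document}
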